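\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sh}{sh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}

\begin{document}
\parskip 4pt
\sloppy

\title[Strange Identities, Habiro Ring, and Minimal Models]{
  Classification of Strange Identities, Habiro Ring, and Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which partial theta series with periodic coefficients
satisfy a strange identity with an element of the Habiro ring.
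As a consequence we obtain a $q$-hypergeometric generating function of
$L$-values for every character of every Virasoro minimal model
$\mathcal{M}(s,t)$.
\end{abstract}

\subjclass[2020]{11B65, 11F27, 11S80, 33D15, 57K16}

\maketitle

\section{Introduction}

Quantum invariants of knots and 3-manifolds often turn out to be
limiting values of Eichler integrals, as was first seen in
Ref.~\citen{LZ}.
The simplest $q$-series of this kind is Kontsevich's
$\sum_{n\geq0}(q)_n$, which gives Kashaev's invariant of the trefoil.
It does not converge inside the unit disk.
Zagier~\cite{Zagier} showed that its Taylor series at any root of unity
is nevertheless the asymptotic expansion of
$-\frac12\sum_{k\geq1}k\left(\frac{12}{k}\right)q^{(k^2-1)/24}$,
and he called this relation a strange identity.
The natural home of Kontsevich's series is the Habiro ring~\cite{Habiro04}
\begin{equation*}
  \cH=\varprojlim_{n}\ \Z[q]/\bigl((q)_n\bigr),
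\end{equation*}
whose elements have a Taylor series at each root of unity.

Further strange identities have been found one family at a time.
Hikami~\cite{HikamiAG} treated the minimal models $\mathcal{M}(2,2m+1)$.
Hikami and Kirillov~\cite{HK} constructed two series for
$\mathcal{M}(3,4)$ out of the Santos polynomials, and expressed their
expansions at $q=1$ by $L$-values.
This was carried over to the torus knots $\mathcal{T}_{3,2^k}$, and to
all roots of unity, in Ref.~\citen{BBMORTZ}.
Lovejoy~\cite{Lovejoy} used Bailey pairs to obtain several more
families, valid at some of the roots of unity.
In Refs.~\citen{AKL,GJKO} the existence of a strange identity is a
hypothesis, from which divisibility and asymptotic results are deduced.
Guerzhoy, Kent and Rolen~\cite{GKR} asked which partial theta series
satisfy such an identity.
Our aim is to answer this question, and to write down the identity for
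all minimal models.

Fix integers $\nu\geq0$, $b\geq1$ and $a$, and put
$Q(k)=(k^2-a)/b$.
Let $f:\Z\to\Z$ be a periodic function such that
\begin{equation}
  \label{hypothesis}
  f(-k)=(-1)^{\nu+1}f(k),
  \qquad
  Q(k)\in\Z \ \text{ whenever } f(k)\neq0 .
\end{equation}
The part of opposite parity plays no role; see the end of
Section~\ref{sec:proof}.
We study the partial theta series
\begin{equation}
  \Theta(q)=\sum_{k=1}^\infty k^\nu f(k)\,q^{Q(k)} .
\end{equation}
We say that $F$ \emph{agrees} with $\Theta$ at a root of unity $\zeta$
if the Taylor series $F(\zeta(1-y))$ is the asymptotic expansion of
$\Theta(\zeta(1-y))$ as $y\searrow0$.

The answer depends on the parity of $f$ at each prime.
Take a period $M$ of $f$ and a prime $p$, write $M=p^eM'$ with
$p\nmid M'$, and set
\begin{equation*}
  (\sigma_pf)(k)=f(uk),
  \qquad u\equiv-1 \bmod p^e,\quad u\equiv1\bmod M' .
\end{equation*}
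The $\sigma_p$ are commuting involutions which do not depend on the
choice of $M$.
Almost all of them fix $f$, and their product sends $f(k)$ to $f(-k)$.
Hence $f=\sum_Sf_S$, where $S$ runs over finite sets of primes, and
$f_S$ is the component on which $\sigma_p=-1$ for $p\in S$ and
$\sigma_p=1$ for $p\notin S$.

\begin{theorem}
  \label{theorem:main}
  Under the assumption~\eqref{hypothesis}, the following are equivalent.
  \begin{enumerate}
  \item[(a)] An element of $\cH$ agrees with $\Theta$ at every root of unity.
  \item[(b)] An element of $\cH$ agrees with $\Theta$ at one root of unity.
  \item[(c)] For every root of unity $\zeta$, the function
    $\Theta(\zeta(1-y))$ has an asymptotic power series whose
    coefficients lie in $\Q(\zeta)$ and have a common denominator.
  \item[(d)] $f_\emptyset=0$, and $f_{\{p\}}=0$ for every prime $p$.
  \end{enumerate}
\end{theorem}

Condition~(d) is a finite check, and says that each component of $f$ is
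odd at two or more primes.
For odd $\nu$ it means that $\sum_{k\in\Z}f(k)q^{k^2/b}$ is a cusp form
(Corollary~\ref{coro:cusp}).
Strange identities are understood in the sense of~(a) in
Refs.~\citen{Zagier,AKL}, and in the sense of~(b) with $\zeta=1$ in
Ref.~\citen{GKR}; the theorem covers both readings.
Theorem~\ref{theorem:local} below refines it to an arbitrary set of
orders of roots of unity, with an arbitrary set of primes excluded from
the denominators.

For $\nu=1$ the element of $\cH$ has a closed form.
We state it here for the minimal models, and in general in
Corollary~\ref{coro:general}.
Let $s,t\geq2$ be coprime, and let $0<n<s$ and $0<m<t$.
The character of $\mathcal{M}(s,t)$ with label $(n,m)$ is built from the
periodic function $\chi=\chi_{2st}^{(n,m)}$ given by
\begin{equation}
  \label{define_chi}
  \begin{array}{c|ccc}
    k \bmod 2st & \pm(nt-ms) & \pm(nt+ms) & \text{others}
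    \\ \hline
    \chi(k) & 1 & -1 & 0
  \end{array}
\end{equation}
As $(n,m)$ and $(s-n,t-m)$ give the same function, we may assume
that $k_0=nt-ms$ is positive.
We put
\begin{subequations}
  \label{define_X}
  \begin{align}
    H_i(q)&=\sum_{k=1}^{sti}\chi(k)\,q^{\frac{(k-k_0)(k+k_0-2sti)}{4st}},
    \label{define_H}
    \\
    Y_j(q)&=q^{j+1}\sum_{i=1}^{j+1}
    \frac{(-1)^i\,q^{i(i-1)/2}}{(q)_i\,(q)_{j+1-i}}\,H_i(q),
    \\
    X_{s,t}^{(n,m)}(q)&=\sum_{j=0}^\infty(q)_j\,Y_j(q).
  \end{align}
\end{subequations}

\begin{theorem}
  \label{theorem:minimal}
  Each $Y_j(q)$ lies in $\Z[q,q^{-1}]$, so that $X_{s,t}^{(n,m)}\in\cH$.
  This element agrees with
  $-\frac12\sum_{k\geq1}k\,\chi(k)\,q^{(k^2-k_0^2)/4st}$
  at every root of unity.
  Explicitly, for $\zeta$ of order $N$ we have
  \begin{equation}
    \label{expansion_X}
    X_{s,t}^{(n,m)}(\zeta\,\ee^{-z})
    =\ee^{k_0^2z/4st}\sum_{j=0}^\infty
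    \frac{T_j(\zeta)}{j!}\left(\frac{z}{4st}\right)^j ,
  \end{equation}
  where, with $C(k)=\chi(k)\,\zeta^{(k^2-k_0^2)/4st}$ and $K=2stN$,
  \begin{equation*}
    T_j(\zeta)=\frac{(-1)^{j+1}}{2}\,L(-2j-1,C)
    =\frac{(-1)^j}{2}\,\frac{K^{2j+1}}{2j+2}
    \sum_{k=1}^KC(k)\,B_{2j+2}(k/K).
  \end{equation*}
\end{theorem}

Theorem~1 of Ref.~\citen{HK} is the case $(s,t)=(3,4)$, $\zeta=1$.
Its two series coincide with $X_{3,4}^{(2,1)}$ and $X_{3,4}^{(1,1)}$,
because an element of $\cH$ is determined by its Taylor series at
$q=1$~\cite{Habiro04}.
The formula~\eqref{define_X} is a triple sum whatever $s$ and $t$ are.
Unlike the multisums of Refs.~\citen{HikamiAG,HK,BBMORTZ}, however, it
does not display $Y_j$ term by term as a Laurent polynomial; this
property is part of the theorem.

Summing a geometric series gives the generating function of $T_j=T_j(1)$,
\begin{equation}
  \label{generating_T}
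  \frac{\sh((s-n)tx)\,\sh(msx)}{\sh(stx)}
  =\frac12\sum_{k=1}^\infty\chi(k)\,\ee^{-kx}
  =\sum_{j=0}^\infty(-1)^j\frac{T_j}{(2j+1)!}\,x^{2j+1}.
\end{equation}
For $\mathcal{M}(3,5)$, which belongs to none of the families above, the
first values are
\begin{equation*}
  \begin{array}{c|c|rrr|l}
    (n,m) & k_0 & T_0 & T_1 & T_2 & X_{3,5}^{(n,m)}(1-y)
    \\ \hline
    (2,1) & 7 & 1 & 191 & 94081 & 1+4y+18y^2+\cdots \\
    (1,1) & 2 & 2 & 232 & 98912 & 2+4y+16y^2+\cdots \\
    (2,2) & 4 & 2 & 328 & 154592 & 2+6y+26y^2+\cdots \\
    (2,3) & 1 & 3 & 357 & 157683 & 3+6y+25y^2+\cdots
  \end{array}
\end{equation*}

Section~\ref{sec:notation} fixes notation and recalls the expansion of
$\Theta$ in terms of $L$-values.
Theorems~\ref{theorem:main} and~\ref{theorem:minimal} are proved in
Sections~\ref{sec:proof} and~\ref{sec:minimal}.
Section~\ref{sec:knot} relates them to cusp forms and to Kashaev's
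invariant.
Section~\ref{sec:application} gives applications to Brieskorn spheres
and to Fishburn-type numbers.

\section{Notation and Preliminary Identities}
\label{sec:notation}

The following notation and facts are used throughout.
For the $q$-series identities see Ref.~\citen{GR}.

\begin{itemize}
\item The $q$-product $(x)_j=(x;q)_j=\prod_{i=0}^{j-1}(1-xq^i)$ has the
  expansion
  \begin{equation}
    \label{q_expansion}
    (x)_j=\sum_{i=0}^j\qbin{j}{i}(-x)^i\,q^{i(i-1)/2},
    \qquad
    \qbin{j}{i}=\frac{(q)_j}{(q)_i\,(q)_{j-i}} .
  \end{equation}

\item For an integer $r\geq0$, the $q$-Chu--Vandermonde sum gives
  \begin{equation}
    \label{Vandermonde}
    x^r=\sum_{j\geq0}\gamma_{r,j}(q)\,(x)_j,
    \qquad
    \gamma_{r,j}(q)=\frac{q^j\,(q^{-r})_j}{(q)_j}\in\Z[q,q^{-1}],
  \end{equation}
  where $\gamma_{r,j}=0$ for $j>r$.

\item $\Phi_d$ is the $d$-th cyclotomic polynomial.
  For $d>1$ we have $\Phi_d(1)=p$ if $d$ is a power of a prime $p$, and
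  $\Phi_d(1)=1$ otherwise.
  We always count $1$ as a power of $p$.

\item For a subring $R\subset\Q$ and a set $\cD$ of positive integers,
  \begin{equation*}
    R[q]^{\cD}=\varprojlim_\Psi\ R[q]/(\Psi),
  \end{equation*}
  where $\Psi$ runs over finite products of the $\Phi_d$ with $d\in\cD$,
  repetitions allowed~\cite{Habiro04}.
  The ring $\cH$ is the case in which $R=\Z$ and $\cD$ contains all
  positive integers.
  Each $R[q]/(\Psi)$ is a free $R$-module of finite rank in which $q$ is
  invertible.
  If $e(\zeta)$ is the multiplicity of the root $\zeta$ of $\Psi$, the
  substitutions $q=\zeta(1-y)$ give an isomorphism
  \begin{equation}
    \label{CRT}
    \C[q]/(\Psi)\cong\prod_{\Psi(\zeta)=0}\C[y]/(y^{e(\zeta)}) .
  \end{equation}
  An element of $R[q]^\cD$ is thus determined by its Taylor series at the
  roots of unity with order in $\cD$.

\item $\mu(C)$ is the mean value of a periodic function $C$, and $L(w,C)$
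  is the continuation of $\sum_{k\geq1}C(k)k^{-w}$.
  The $B_j(x)$ are the Bernoulli polynomials.

\item Let $g=(g_k)_{k\geq1}$ be a complex sequence, and put
  $G(x)=\sum_{k\geq1}g_kx^k$.
  If $G$ is a rational function without a pole at $1$, we write
  $\Lambda(g)=G(1)$.
  For an integer $K\geq0$ we then have
  \begin{equation}
    \label{shift}
    \Lambda\bigl((g_{k+K})_k\bigr)=\Lambda(g)-\sum_{k=1}^Kg_k .
  \end{equation}

\item We call $g$ \emph{$p$-regular} if $G$ is rational and each of its
  poles in $\C$ is a root of unity whose order is not a power of $p$.
  The $p$-regular sequences form a vector space.
  It is stable under multiplication by $k$, under shifts of the index,
  and under changes of finitely many terms.

\item A periodic function $C$ is $p$-regular if and only if
  $\mu(C(k)\,\omega^k)=0$ for all roots of unity $\omega$ of $p$-power
  order.
  Equivalently, $C$ has mean value zero on each residue class modulo
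  each power of $p$.
\end{itemize}

\begin{lemma}
  \label{lemma:even}
  Let $g(k)=A(k)\,C(k)$, where $A$ is a polynomial and $C$ is periodic
  with $\mu(C)=0$.
  If $g$ is an even function on $\Z$, then $\Lambda(g)=-g(0)/2$.
\end{lemma}

\begin{proof}
  For any $g$ of the form $A\,C$, the identity
  \begin{equation*}
    \sum_{k\geq1}g(k)\,x^k+g(0)+\sum_{k\geq1}g(-k)\,x^{-k}=0
  \end{equation*}
  holds between rational functions.
  Indeed it is clear for $g(k)=\omega^k$, and it is preserved by
  $x\,\frac{d}{dx}$.
  Now put $x=1$.
\end{proof}

\begin{lemma}
  \label{lemma:L_function}
  Let $C$ have period $K$.
  As $z\searrow0$,
  \begin{equation*}
    \sum_{k=1}^\infty k^\nu C(k)\,\ee^{-k^2z}
    \sim\frac{\mu(C)}{2}\,\Gamma\Bigl(\frac{\nu+1}{2}\Bigr)z^{-\frac{\nu+1}{2}}
    +\sum_{j=0}^\infty L(-2j-\nu,C)\,\frac{(-z)^j}{j!} .
  \end{equation*}
  If $\mu(C)=0$, then
  \begin{equation*}
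    L(-j,C)=\Lambda\bigl(k^jC(k)\bigr)
    =-\frac{K^j}{j+1}\sum_{k=1}^KC(k)\,B_{j+1}(k/K).
  \end{equation*}
\end{lemma}

\begin{proof}
  For $\mu(C)=0$ this is the Mellin transform computation of
  Ref.~\citen{LZ}, which also gives
  $\sum_{k\geq1}C(k)\,\ee^{-kz}\sim\sum_jL(-j,C)(-z)^j/j!$ and hence the
  formula with $\Lambda$.
  In general the Mellin transform $\Gamma(w)L(2w-\nu,C)$ has one more
  pole, at $w=(\nu+1)/2$, and its residue gives the first term.
\end{proof}

For a root of unity $\zeta$, let $C_\zeta(k)=f(k)\,\zeta^{Q(k)}$, taken to
be $0$ where $f$ vanishes.
This function is periodic.
By Lemma~\ref{lemma:L_function}, $\Theta(\zeta(1-y))$ is unbounded as
$y\searrow0$ when $\mu(C_\zeta)\neq0$.
When $\mu(C_\zeta)=0$, the lemma gives
$\Theta(\zeta\ee^{-z})\sim\sum_j\Lambda(k^\nu C_\zeta\,Q^j)(-z)^j/j!$.
Putting $\ee^{-z}=1-y$ we get
\begin{equation}
  \label{expansion_Theta}
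  \Theta(\zeta(1-y))\sim\sum_{j=0}^\infty
  \Lambda\left(k^\nu\,C_\zeta(k)\binom{Q(k)}{j}\right)(-y)^j .
\end{equation}
For $\zeta=1$ and $\nu=1$ this formula appears in Ref.~\citen{GKR}.
The coefficients lie in $\Q(\zeta)$, and conjugate roots of unity give
conjugate expansions.

\section{Proof of Theorem~\ref{theorem:main}}
\label{sec:proof}

Let $\cD$ be a non-empty set of positive integers and $\cP$ a non-empty
set of primes.
We put $R=\bigcap_{p\in\cP}\Z_{(p)}$, the ring of rational numbers whose
denominators are prime to every $p\in\cP$.

Let $g=(g_k)_{k\geq1}$ be a sequence in $\Z[q,q^{-1}]$.
We say that $g$ is \emph{$p$-regular at $\zeta$} if, for each $j$, the
coefficients of $y^j$ in $g_k(\zeta(1-y))$ form a $p$-regular sequence.
Applying $\Lambda$ to each of these sequences gives a series
$\Lambda_\zeta(g)\in\C[[y]]$.

\begin{prop}
  \label{prop:sum}
  Suppose that $g$ is $p$-regular at $\zeta$ for all $p\in\cP$ and all
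  $\zeta$ with order in $\cD$.
  Then there is a unique $\Lambda(g)\in R[q]^\cD$ whose Taylor series at
  each such $\zeta$ is $\Lambda_\zeta(g)$.
  If a product $\Psi$ of the $\Phi_d$ with $d\in\cD$ divides every $g_k$,
  then $\Lambda(g)\equiv0\bmod\Psi$.
\end{prop}

\begin{proof}
  First let $h$ be a $p$-regular sequence of integers, with generating
  function $G(x)$.
  There is a product $D(x)$ of polynomials $\Phi_d(x)$, with no $d$ a
  power of $p$, such that $D(x)\,G(x)$ is a polynomial.
  This polynomial has integer coefficients, since both factors lie in
  $\Z[[x]]$.
  As $p\nmid D(1)$, we get $\Lambda(h)=G(1)\in\Z_{(p)}$.

  Now fix any product $\Psi$ of the $\Phi_d$ with $d\in\cD$, and write
  \begin{equation*}
    g_k\equiv\sum_{0\leq i<\deg\Psi}h_k^{(i)}q^i\mod\Psi,
    \qquad h_k^{(i)}\in\Z .
  \end{equation*}
  By eq.~\eqref{CRT}, $h_k^{(i)}$ is a linear combination, with complex
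  coefficients independent of $k$, of finitely many Taylor coefficients
  of $g_k$ at the roots of $\Psi$.
  Hence $h^{(i)}$ is $p$-regular for every $p\in\cP$, and the first
  paragraph gives
  \begin{equation*}
    \sum_i\Lambda(h^{(i)})\,q^i\in R[q]/(\Psi).
  \end{equation*}
  Since $\Lambda$ is linear, the image of this element
  under~\eqref{CRT} consists of the truncations of the
  $\Lambda_\zeta(g)$.
  These elements are therefore compatible as $\Psi$ varies, and they
  define $\Lambda(g)$.
  If $\Psi$ divides every $g_k$, all the $h^{(i)}$ vanish.
\end{proof}

The first paragraph of this proof is the classical mechanism behind the
integrality of $L$-values of characters whose conductor is not a prime
power; see Ref.~\citen{Carlitz}, and Ref.~\citen{GKR} for a $p$-adic
treatment of eq.~\eqref{expansion_Theta}.
The polynomial $D$ plays the part that the Alexander polynomial plays in
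the lift of the colored Jones polynomial in Ref.~\citen{GW}.

For the converse we use Kaplansky's theorem~\cite{Kaplansky}: if $\Omega$
is a compact subset of a field $\mathbb{K}$ with a non-archimedean
absolute value, every continuous function $\Omega\to\mathbb{K}$ is a
uniform limit of polynomials over $\mathbb{K}$.

\begin{prop}
  \label{prop:converse}
  Suppose that $\mu(C_\zeta)=0$, and that the coefficients in
  eq.~\eqref{expansion_Theta} are bounded under some embedding of
  $\Q(\zeta)$ in $\overline{\Q}_p$.
  Then $C_\zeta$ is $p$-regular.
\end{prop}

\begin{proof}
  Write $C=C_\zeta$, and let $B$ be a bound for the $p$-adic absolute
  values of the coefficients.
  Let $\mathbb{K}$ be a finite extension of $\Q_p$ which contains $\zeta$
  and a square root of every element of $\Q_p$.
  Its valuation ring $\Omega$ is compact, and $\|\cdot\|$ denotes the
  supremum norm on $\Omega$.
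  The numbers $\Lambda(k^jC(k))$ lie in $\Q(\zeta)$, so we may define
  $\Lambda(A\,C)$ by linearity for all polynomials $A$ over $\mathbb{K}$.
  Eq.~\eqref{shift}, with $K$ a period of $C$, remains true for these.
  Put
  \begin{equation*}
    \lambda(V)=\Lambda\bigl(k^\nu C(k)\,V(k)\bigr),
    \qquad V\in\mathbb{K}[x].
  \end{equation*}

  We first show that
  \begin{equation}
    \label{continuity}
    |\lambda(V)|\leq B\,\|V\|/|2| .
  \end{equation}
  The function $k^\nu C(k)$ is odd by eq.~\eqref{hypothesis}.
  Lemma~\ref{lemma:even} thus shows that $\lambda$ vanishes on odd
  polynomials.
  The even part of $V$ has norm at most $\|V\|/|2|$, and it equals
  $U(Q(x))$ for a polynomial $U$.
  Every integer $v$ has the form $Q(x)$ with $x=\sqrt{bv+a}\in\Omega$, so
  that $|U(v)|\leq\|V\|/|2|$.
  In the expansion $U(v)=\sum_j\beta_j\binom{v}{j}$, each $\beta_j$ is an
  integral combination of $U(0),\dots,U(j)$.
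  Hence $|\beta_j|\leq\|V\|/|2|$, and eq.~\eqref{continuity} follows from
  the definition of $B$.

  Next take $e\geq1$, an integer $c\not\equiv0\bmod p^e$, and a period
  $K$ of $C$ divisible by $p^e$.
  Let $\phi$ be the characteristic function of $c+p^e\Omega$.
  It satisfies $\phi(x+K)=\phi(x)$, and it vanishes near $0$ and $K$.
  Therefore
  \begin{equation*}
    \rho(x)=\frac{\phi(x)}{x^\nu(x-K)^\nu},
  \end{equation*}
  taken to be $0$ where $\phi$ vanishes, is continuous on $\Omega$ and
  satisfies
  \begin{equation*}
    (x+K)^\nu\rho(x+K)=(x-K)^\nu\rho(x).
  \end{equation*}
  Given $\varepsilon>0$, choose $E\in\mathbb{K}[x]$ with
  $\|E-\rho\|\leq\varepsilon$, and set
  \begin{equation*}
    A(x)=x^\nu(x-K)^\nu E(x),
    \qquad
    V(x)=(x+K)^\nu E(x+K)-(x-K)^\nu E(x).
  \end{equation*}
  Then $\|A-\phi\|\leq\varepsilon$, $\|V\|\leq\varepsilon$, and
  $x^\nu V(x)=A(x+K)-A(x)$.
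  By eq.~\eqref{shift},
  \begin{equation*}
    \lambda(V)=-\sum_{k=1}^KC(k)\,A(k).
  \end{equation*}
  Letting $\varepsilon\to0$ and using eq.~\eqref{continuity}, we obtain
  $\sum_{k=1}^KC(k)\,\phi(k)=0$.
  So $C$ has mean value zero on every non-zero class modulo $p^e$.
  The same holds on the zero class, because $\mu(C)=0$.
\end{proof}

The two propositions give the local form of the classification.

\begin{theorem}
  \label{theorem:local}
  Under the assumption~\eqref{hypothesis}, the following are equivalent,
  where $\zeta$ runs over the roots of unity with order in $\cD$.
  \begin{enumerate}
  \item[(i)] An element of $R[q]^\cD$ agrees with $\Theta$ at every $\zeta$.
  \item[(ii)] For every $\zeta$, the function $\Theta(\zeta(1-y))$ has an
    asymptotic power series, and its coefficients are $p$-adically
    bounded for each $p\in\cP$.
  \item[(iii)] $C_\zeta$ is $p$-regular for every $\zeta$ and every $p\in\cP$.
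  \end{enumerate}
\end{theorem}

\begin{proof}
  The Taylor coefficients at $\zeta$ of an element of $R[q]^\cD$ lie in
  $R[\zeta]$, so (i) implies~(ii).
  Under~(ii) we have $\mu(C_\zeta)=0$, and Prop.~\ref{prop:converse}
  gives~(iii).
  Assume~(iii), and let $g_k=k^\nu f(k)\,q^{Q(k)}$.
  The coefficient of $(-y)^j$ in $g_k(\zeta(1-y))$ is
  $k^\nu C_\zeta(k)\binom{Q(k)}{j}$, a polynomial times $C_\zeta$.
  So Prop.~\ref{prop:sum} applies, and $\Lambda(g)$ agrees with $\Theta$
  by eq.~\eqref{expansion_Theta}.
\end{proof}

Agreement with an element of $\cH$ spreads from one root of unity to all
the others.
The last step of the following proof is Habiro's argument for the
injectivity of Taylor expansion~\cite{Habiro04}.

\begin{prop}
  \label{prop:rigid}
  If $F\in\cH$ agrees with $\Theta$ at one root of unity, it agrees with
  $\Theta$ at all of them.
\end{prop}

\begin{proof}
  By Galois conjugation, agreement at $\zeta$ depends only on the order
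  of $\zeta$.
  Suppose that it holds for the order $d$.
  Take a prime $p$, let $d_0$ be the part of $d$ prime to $p$, and put
  $\cD=\{d_0p^i: i\geq0\}$.
  Any two positive integers are joined by a finite chain of such sets, so
  it suffices to prove agreement for all orders in $\cD$.

  A root of unity with order in $\cD$ can be written as $\zeta\omega$,
  where $\zeta$ has order $d$ and $\omega$ has $p$-power order.
  By Prop.~\ref{prop:converse}, $C_\zeta$ is $p$-regular.
  On the support of $f$, the number $\omega^{Q(k)}$ depends only on $k$
  modulo a sufficiently high power of $p$.
  Hence $C_{\zeta\omega}=C_\zeta\,\omega^{Q}$ is $p$-regular as well.
  Theorem~\ref{theorem:local} with $\cP=\{p\}$ provides
  $F'\in\Z_{(p)}[q]^\cD$ which agrees with $\Theta$ for all orders in $\cD$.

  The difference $F-F'\in\Z_{(p)}[q]^\cD$ has zero Taylor series at the
  roots of order $d$, so it vanishes modulo $\Phi_d^N$ for all $N$.
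  Let $\Psi$ be a product of cyclotomic polynomials with indices in
  $\cD$, and put $\mathcal{A}=\Z_{(p)}[q]/(\Psi)$.
  Reducing first modulo $\Psi\,\Phi_d^N$, we see that the image of $F-F'$
  in $\mathcal{A}$ lies in $\Phi_d^N\mathcal{A}$ for all $N$.
  Modulo $p$, both $\Psi$ and $\Phi_d$ are powers of $\Phi_{d_0}$, so some
  power of $\Phi_d$ lies in $p\mathcal{A}$.
  The image therefore lies in $\bigcap_jp^j\mathcal{A}=0$.
  Thus $F=F'$ in $\Z_{(p)}[q]^\cD$.
\end{proof}

It remains to express $p$-regularity through the components $f_S$.
The next lemma does not use the parity of $f$.

\begin{lemma}
  \label{lemma:components}
  We have $\mu(C_\zeta)=0$ for all $\zeta$ if and only if $f_\emptyset=0$.
  For a prime $p$, the function $C_\zeta$ is $p$-regular for all $\zeta$
  if and only if $f_\emptyset=f_{\{p\}}=0$.
\end{lemma}

\begin{proof}
  Let $\theta_\zeta(k)$ be $\zeta^{Q(k)}$ if $Q(k)\in\Z$, and $0$ otherwise.
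  If $\zeta$ has order $N$, this depends only on $k^2\bmod bN$, so it is
  fixed by $\sigma_\ell$ for every prime $\ell$.
  If $\omega$ has $p$-power order, $\omega^k$ is fixed by $\sigma_\ell$
  for $\ell\neq p$.
  The $\sigma_\ell$ respect products and mean values.
  Hence $\mu(f_S\,\theta_\zeta)=0$ for $S\neq\emptyset$, and
  $\mu(f_S\,\theta_\zeta\,\omega^k)=0$ whenever $S$ contains a prime other
  than $p$.
  Since $C_\zeta=\sum_Sf_S\,\theta_\zeta$, both conditions are sufficient.

  Conversely, let $M$ be a period of $f$, and let $p^e$ be the exact power
  of $p$ dividing it.
  Let $\mathcal{G}$ be the group of residues modulo $M$ which are $\pm1$
  modulo each prime power dividing $M$.
  Let $\mathcal{G}'$ be the subgroup of those which are $1$ modulo $p^e$.
  The averages of $f(uk)$ over $u\in\mathcal{G}$ and over
  $u\in\mathcal{G}'$ are $f_\emptyset(k)$ and $f_\emptyset(k)+f_{\{p\}}(k)$
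  respectively.

  If $k^2\equiv k'^2\bmod M^2$, then each prime power dividing $M$ divides
  $k-k'$ or $k+k'$, so $k$ and $k'$ lie in the same $\mathcal{G}$-orbit
  modulo $M$.
  On the support of $f$, the characteristic function $I$ of an orbit
  $\mathcal{G}k_1$ therefore depends only on $Q(k)\bmod M^2$.
  Thus $fI$ is a linear combination of the $C_\zeta$.
  If all $\mu(C_\zeta)$ vanish, we get $\mu(fI)=0$, that is,
  $f_\emptyset(k_1)=0$.
  If all $C_\zeta$ are $p$-regular, then $fI$ also has mean value zero on
  the class of $k_1$ modulo $p^e$.
  This class meets $\mathcal{G}k_1$ in $\mathcal{G}'k_1$, so
  $f_\emptyset(k_1)+f_{\{p\}}(k_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Prop.~\ref{prop:rigid} shows that (a) and (b) are equivalent, and
  (a) clearly implies~(c).
  Now apply Theorem~\ref{theorem:local} with all orders and all primes.
  Condition~(c) implies~(ii), condition~(iii) is equivalent to~(d) by
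  Lemma~\ref{lemma:components}, and condition~(i) is~(a).
\end{proof}

We add a word on the parity assumption.
For $f$ of no particular parity, Lemma~\ref{lemma:components} shows that
$\Theta$ has an asymptotic power series at every root of unity exactly
when $f_\emptyset=0$.
In that case $f(0)=f_\emptyset(0)=0$.
By Lemma~\ref{lemma:even}, the part of $f$ with parity $(-1)^\nu$ then
contributes nothing to eq.~\eqref{expansion_Theta}.

\section{Proof of Theorem~\ref{theorem:minimal}}
\label{sec:minimal}

We begin with a family of periodic functions which satisfy condition~(d).
Let $r\geq2$, let $s_1,\dots,s_r\geq2$ be pairwise coprime with product
$P$, and take $0<n_j<s_j$ and $\delta\in\{0,1\}$.
For signs $\epsilon_j=\pm1$, put
\begin{equation}
  \label{define_psi}
  \psi(k)=
  \begin{cases}
    \epsilon_1\cdots\epsilon_r,
    & \text{if } k\equiv\delta P+\sum_j\epsilon_jn_jP/s_j \mod 2P,
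    \\
    0, & \text{otherwise.}
  \end{cases}
\end{equation}
The $2^r$ classes are distinct, since the class modulo $2s_j$ changes when
$\epsilon_j$ does and is unaffected by the other signs.
Expanding the square shows that $k^2$ is constant modulo $4P$ on the
support of $\psi$.
We also have $\psi(-k)=(-1)^r\psi(k)$.

\begin{lemma}
  \label{lemma:psi}
  We have $\psi_S=0$ whenever $S$ has fewer than $r$ elements.
\end{lemma}

\begin{proof}
  Choose $u_j\equiv-1\bmod2s_j$ with $u_j\equiv1\bmod2P/s_j$.
  Modulo $2P$, multiplication by $u_j$ changes the sign of $P/s_j$, and it
  fixes $P$ and $P/s_i$ for $i\neq j$.
  Hence $\psi(u_jk)=-\psi(k)$.
  The substitution $k\mapsto u_jk$ is the operator
  $\prod_{p\mid s_j}\sigma_p$.
  So $\psi_S\neq0$ forces $S$ to contain a prime factor of each $s_j$.
\end{proof}

In the rest of this section a sequence in $\Z[q,q^{-1}]$ is called
\emph{regular} if it is $p$-regular at $\zeta$ for all $p$ and all $\zeta$.
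Prop.~\ref{prop:sum} gives a $\Z[q,q^{-1}]$-linear map $\Lambda$ from
regular sequences to $\cH$.
If $B(q)$ is a non-zero Laurent polynomial and $B\,g$ is regular, then so
is $g$, because $B(\zeta(1-y))$ is invertible in $\C((y))$.

\begin{lemma}
  \label{lemma:finite}
  Let $h:\Z\to\Z$ be even and periodic with $h_\emptyset=0$, and suppose
  that $k^2\equiv a'\bmod b$ on its support.
  For an integer $K\geq0$, the sequence
  \begin{equation*}
    g_k=h(k-K)\,q^{((k-K)^2-a')/b}
  \end{equation*}
  is regular, and $\Lambda(g)=\sum_{k=1}^Kg_k$.
\end{lemma}

\begin{proof}
  As $h$ is even, $h_{\{p\}}=0$ for all $p$.
  By Lemma~\ref{lemma:components} the sequence $(g_{k+K})_k$ is regular,
  and hence so is $g$.
  The Taylor coefficients of $g_{k+K}$ are even functions of $k$, and they
  vanish at $k=0$ because $h(0)=h_\emptyset(0)=0$.
  So $\Lambda\bigl((g_{k+K})_k\bigr)=0$ by Lemma~\ref{lemma:even}, and we
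  conclude by eq.~\eqref{shift}.
\end{proof}

The next proposition recovers the derivative at $x=1$ of
$\sum_kg_kx^{r_k}$ from its values at $x=1,w^{-1},w^{-2},\dots$.
The use of such an interpolation is modelled on Habiro's cyclotomic
expansion of the colored Jones polynomial~\cite{Habiro08}, and the
auxiliary variable $x$ goes back to Refs.~\citen{Zagier,HK}.

\begin{prop}
  \label{prop:Newton}
  Let $w=q^c$ with $c\geq1$, and let $r_k\geq0$ be integers.
  Suppose that $(r_kg_k)_k$ is regular.
  Suppose also that for each $i\geq0$ the sequence $(g_kw^{-ir_k})_k$ is
  regular, and that its sum is a Laurent polynomial $H_i\in\Z[q,q^{-1}]$.
  Then
  \begin{equation}
    \label{general_Y}
    Y_j=w^{j+1}\sum_{i=0}^{j+1}
    \frac{(-1)^i\,w^{i(i-1)/2}}{(w;w)_i\,(w;w)_{j+1-i}}\,H_i
  \end{equation}
  lies in $\Z[q,q^{-1}]$, and in $\cH$ we have
  \begin{equation*}
    -\Lambda(r_kg_k)=\sum_{j=0}^\infty(w;w)_j\,Y_j .
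  \end{equation*}
\end{prop}

\begin{proof}
  Let $j\geq1$.
  By eq.~\eqref{q_expansion},
  \begin{equation*}
    (w;w)_j\,\gamma_{r,j}(w)
    =w^j\sum_{i=0}^j\qbin{j}{i}_w(-1)^i\,w^{i(i-1)/2}\,w^{-ir}.
  \end{equation*}
  Hence the sequence $(w;w)_j\,\gamma_{r_k,j}(w)\,g_k$ is regular, and its
  sum is the Laurent polynomial $(w;w)_j\,Y_{j-1}$.
  Every term of this sequence is divisible by $(w;w)_j$, which is a product
  of cyclotomic polynomials in $q$ up to sign.
  By Prop.~\ref{prop:sum} the sum is divisible by $(w;w)_j$ too, so
  $Y_{j-1}\in\Z[q,q^{-1}]$.
  The sequence $\gamma_{r_k,j}(w)\,g_k$ is itself regular, and comparing
  Taylor series gives
  \begin{equation*}
    \Lambda\bigl(\gamma_{r_k,j}(w)\,g_k\bigr)=Y_{j-1}.
  \end{equation*}

  Differentiating eq.~\eqref{Vandermonde} in base $w$ at $x=1$, we find
  $r=-\sum_{j\geq1}(w;w)_{j-1}\gamma_{r,j}(w)$.
  Since $(q)_J$ divides $(w;w)_J$, this gives for every $J\geq1$
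  \begin{equation*}
    r_k\,g_k+\sum_{j=1}^J(w;w)_{j-1}\,\gamma_{r_k,j}(w)\,g_k\equiv0
    \mod(q)_J .
  \end{equation*}
  Applying $\Lambda$ and using Prop.~\ref{prop:sum} once more, we obtain
  the required identity modulo $(q)_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:minimal}]
  Let $Q(k)=(k^2-k_0^2)/4st$ and $g_k=\chi(k)\,q^{Q(k)}$.
  The least positive element of the support of $\chi$ is $k_0$, and all
  elements of the support have the same parity.
  So $r_k=(k-k_0)/2$ is a non-negative integer for positive $k$ in the
  support; elsewhere we put $r_k=0$.

  For $i\geq0$, the function $h(k)=\chi(k+sti)$ is $-\psi(k)$, where $\psi$
  is given by eq.~\eqref{define_psi} with $(s_1,s_2)=(s,t)$,
  $(n_1,n_2)=(n,m)$ and $\delta\equiv i\bmod2$.
  It is even, and $h_\emptyset=0$ by Lemma~\ref{lemma:psi}.
  On the support of $\chi$ we have
  \begin{equation*}
    Q(k)-i\,r_k=\frac{(k-sti)^2-(k_0-sti)^2}{4st}
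    =\frac{(k-k_0)(k+k_0-2sti)}{4st}.
  \end{equation*}
  Lemma~\ref{lemma:finite} with $K=sti$ now shows that $(g_kq^{-ir_k})_k$
  is regular, and that its sum is the Laurent polynomial $H_i$ of
  eq.~\eqref{define_H}.
  In particular $g$ is regular with $\Lambda(g)=H_0=0$.
  It follows that $(r_kg_k)_k$ is regular, and that
  $\Lambda_\zeta(r_kg_k)=\frac12\Lambda_\zeta(k\,g_k)$.

  Prop.~\ref{prop:Newton} with $w=q$ gives $Y_j\in\Z[q,q^{-1}]$ and
  $X_{s,t}^{(n,m)}=-\Lambda(r_kg_k)$.
  By eq.~\eqref{expansion_Theta}, this element agrees with
  $-\frac12\sum_kk\,\chi(k)\,q^{Q(k)}$ at every $\zeta$.
  Finally $2stN$ is a period of $C$, so
  Lemma~\ref{lemma:L_function} gives eq.~\eqref{expansion_X}.
\end{proof}

As an illustration, for $(s,t)=(3,5)$ and $(n,m)=(2,1)$ we find
\begin{align*}
  Y_0&=1,
  \qquad
  Y_1=q^{-5}\,(1+q+q^2+q^3),
  \\
  Y_2&=q^{-18}\,(1+q^2+q^3+q^4+q^5+2q^6+q^7+q^8+q^9
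  \\
  &\qquad\qquad-q^{11}-q^{12}-2q^{13}-2q^{14}-q^{15}-q^{16}).
\end{align*}
These reproduce the entry $1+4y+18y^2+\cdots$ of the table in the
Introduction.

The same argument gives a closed form for every strange identity with
$\nu=1$.

\begin{coro}
  \label{coro:general}
  Let $\nu=1$ and $f_\emptyset=0$, and let $M$ be a period of $f$ divisible
  by $b$.
  Put $w=q^{2M/b}$ and $H_i=\sum_{k=1}^{Mi}f(k)\,q^{Q(k)}w^{-ik}$, and define
  $Y_j$ by eq.~\eqref{general_Y}.
  Then $-\sum_{j\geq0}(w;w)_j\,Y_j$ is an element of $\cH$ which agrees with
  $\Theta$ at every root of unity.
\end{coro}

\begin{proof}
  Take $g_k=f(k)\,q^{Q(k)}$ and $r_k=k$.
  We have $g_kw^{-ik}=q^{-M^2i^2/b}\,g_{k-Mi}$, so Lemma~\ref{lemma:finite}
  supplies the hypotheses of Prop.~\ref{prop:Newton}.
\end{proof}

\section{Cusp Forms and Knot Invariant}
\label{sec:knot}

When $\nu$ is odd, the condition of Theorem~\ref{theorem:main} is purely
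analytic.

\begin{coro}
  \label{coro:cusp}
  For odd $\nu$, the series $\Theta$ agrees with an element of $\cH$ at every
  root of unity if and only if $\mu(C_\zeta)=0$ for all $\zeta$, that is, if
  and only if $\Theta$ has a finite radial limit at every root of unity.
\end{coro}

\begin{proof}
  Here $f$ is even, so all $f_{\{p\}}$ vanish.
  Apply Theorem~\ref{theorem:main} and Lemmas~\ref{lemma:L_function}
  and~\ref{lemma:components}.
\end{proof}

The vanishing of all $\mu(C_\zeta)$ is one of the standing assumptions of
Ref.~\citen{AKL}, where the strange identity is assumed in addition.
For $\nu=1$ and even $f$, we see that the latter assumption follows from the
former.
By Lemmas~\ref{lemma:even} and~\ref{lemma:L_function}, the condition also
says that the theta series $\sum_{k\in\Z}f(k)\,q^{k^2/b}$ of weight $1/2$
vanishes at every root of unity.
In other words, it is a cusp form.
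For Dirichlet characters, the equivalence between cuspidality and
$f_\emptyset=0$ is the criterion of Serre and Stark~\cite{SerreStark}, that the
character should not be totally even.

We turn to the torus knot $\mathcal{T}_{s,t}$, and put
$\omega=\ee^{2\pi\mathrm{i}/N}$.
According to Ref.~\citen{HKminimal}, Kashaev's invariant is
\begin{equation*}
  \langle\mathcal{T}_{s,t}\rangle_N
  =\ee^{\frac{(st)^2-s^2-t^2}{2stN}\pi\mathrm{i}}\,
  \lim_{\tau\to1/N}\left(-\frac12\sum_{k=1}^\infty
    k\,\chi_{2st}^{(s-1,1)}(k)\,\ee^{\pi\mathrm{i}\tau k^2/2st}\right),
\end{equation*}
where $\tau$ approaches $1/N$ vertically from above.
Here $k_0=st-s-t$, and Theorem~\ref{theorem:minimal} gives
\begin{equation}
  \langle\mathcal{T}_{s,t}\rangle_N
  =\omega^{(s-1)(t-1)/2}\sum_{j=0}^{N-1}(\omega;\omega)_j\,Y_j(\omega).
\end{equation}
This extends the relation for $\mathcal{T}_{3,4}$ in Ref.~\citen{HK} to all
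torus knots.
For this label $(n,m)=(s-1,1)$, the existence of an element of $\cH$ with the
right \emph{values} at roots of unity was already known, since Huynh and
Le~\cite{HuynhLe} proved that Kashaev's invariant of any knot comes from $\cH$.
The $H_i$ are then colored Jones polynomials up to normalization;
see Ref.~\citen{HikamiDiff}.
Theorem~\ref{theorem:minimal} concerns all Taylor coefficients and all
$(s-1)(t-1)/2$ labels.

\section{Applications}
\label{sec:application}

\subsection{Brieskorn spheres}

Combining Lemma~\ref{lemma:psi} with Theorem~\ref{theorem:main}, we obtain
strange identities for every $\nu$.

\begin{coro}
  Let $\psi$ be as in eq.~\eqref{define_psi}, and let $k_1$ be an element of
  its support.
  If $\nu\equiv r+1\bmod2$, then
  \begin{equation*}
    \sum_{k=1}^\infty k^\nu\,\psi(k)\,q^{(k^2-k_1^2)/4P}
  \end{equation*}
  agrees with an element of $\cH$ at every root of unity.
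\end{coro}

For $r=3$, $\delta=1$ and $\nu=0$ these are the Eichler integrals attached to
the Brieskorn sphere $\Sigma(s_1,s_2,s_3)$~\cite{LZ,HikamiBrieskorn}.
The limiting values for $(n_1,n_2,n_3)=(1,1,1)$ come from Habiro's unified
Witten--Reshetikhin--Turaev invariant~\cite{Habiro08}.
Lovejoy, Osburn and Storzer~\cite{LOS} recently matched the limiting values with
explicit multisums for ten families with $(s_1,s_2,s_3)=(2,3,6j\pm1)$.
The corollary gives no multisum, but it holds to all orders, for all Brieskorn
spheres and for all $(n_1,n_2,n_3)$.

\subsection{Integrality of Fishburn-type numbers}

Theorem~\ref{theorem:local} with $\cD=\{1\}$ decides when the coefficients
studied in Ref.~\citen{GKR} are integers.

\begin{coro}
  The function $\Theta(1-y)$ has an asymptotic expansion in $\Z[[y]]$ if and only
  if $\sum_{k\geq1}f(k)\,x^k$ has no pole at $1$ or at any root of unity of prime
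  power order.
\end{coro}

This condition is strictly weaker than those of Theorem~\ref{theorem:main}.
Take $\nu=0$ and $Q(k)=(k^2-1)/3$, and let $f(k)$ be $1$ for $k\equiv1,2$ and $-1$
for $k\equiv4,5$ modulo $6$, and $0$ otherwise.
Then $\Theta(q)=\sum_{n\geq0}q^n(q;q^2)_n$; see Refs.~\citen{AKL,GJKO}.
We have $\sum_{k\geq1}f(k)\,x^k=x/\Phi_6(x)$, so the expansion at $q=1$ is integral.
On the other hand $f=f_{\{3\}}$.
Thus $\Theta$ has a finite radial limit at every root of unity, and yet no element
of $\cH$ agrees with it even at $q=1$.
In particular Corollary~\ref{coro:cusp} fails for $\nu=0$.

\subsection{Positivity}

For $\mathcal{M}(2,2m+1)$ and $\mathcal{T}_{3,2^k}$, the positivity of the
coefficients at $q=1-y$ was established in Ref.~\citen{GJKO} for $m,k\leq500$ and
for some infinite subfamilies.
Positivity at $q=(1-y)/(1+y)$ is among the conjectures of that paper.
Both hold for every minimal model.

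\begin{coro}
  All coefficients of $X_{s,t}^{(n,m)}(1-y)$ and of
  $X_{s,t}^{(n,m)}\bigl(\frac{1-y}{1+y}\bigr)$ are positive integers.
\end{coro}

\begin{proof}
  They are integers by Theorem~\ref{theorem:minimal}.
  Put $\alpha=(s-n)t$ and $\beta=ms$, so that $\alpha+\beta=st-k_0<st$.
  Replacing $x$ by $\mathrm{i}x$ in eq.~\eqref{generating_T}, we get
  \begin{equation*}
    \sum_{j=0}^\infty\frac{T_j}{(2j+1)!}\,x^{2j+1}
    =\frac{\sin(\alpha x)\,\sin(\beta x)}{\sin(stx)}
    =\frac{x}{2}\int_{|\alpha-\beta|}^{\alpha+\beta}
    \frac{\sin(ux)}{\sin(stx)}\,du .
  \end{equation*}
  For $0<u<st$, each factor in
  \begin{equation*}
    \frac{\sin(ux)}{\sin(stx)}
    =\frac{u}{st}\prod_{l=1}^\infty
    \left(1+\frac{((st)^2-u^2)\,x^2}{\pi^2l^2-(st)^2x^2}\right)
  \end{equation*}
  is a series in $x^2$ with positive coefficients.
  Hence $T_j>0$, and by eq.~\eqref{expansion_X} all coefficients of
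  $X_{s,t}^{(n,m)}(\ee^{-z})$ are positive.
  It remains to substitute $z=-\log(1-y)$ or $z=\log\frac{1+y}{1-y}$.
  Both series have non-negative coefficients and a positive linear term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL}
S.~Ahlgren, B.~Kim, and J.~Lovejoy,
\emph{Dissections of strange $q$-series},
Ann. Comb. \textbf{23} (2019), 427--442.

\bibitem{BBMORTZ}
C.~Bijaoui, H.~U. Boden, B.~Myers, R.~Osburn, W.~Rushworth, A.~Tronsgard, and S.~Zhou,
\emph{Generalized Fishburn numbers and torus knots},
J. Combin. Theory Ser. A \textbf{178} (2021), 105355.

\bibitem{Carlitz}
L.~Carlitz,
\emph{Arithmetic properties of generalized Bernoulli numbers},
J. Reine Angew. Math. \textbf{202} (1959), 174--182.

\bibitem{GW}
S.~Garoufalidis and C.~Wheeler,
\emph{A lift of the colored Jones polynomial of a knot},
arXiv:2603.01619.

\bibitem{GR}
G.~Gasper and M.~Rahman,
\emph{Basic Hypergeometric Series}, 2nd ed.,
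Cambridge Univ. Press, 2004.

\bibitem{GJKO}
A.~Goswami, A.~K. Jha, B.~Kim, and R.~Osburn,
\emph{Asymptotics and sign patterns for coefficients in expansions of Habiro elements},
arXiv:2204.02628.

\bibitem{GKR}
P.~Guerzhoy, Z.~A. Kent, and L.~Rolen,
\emph{Congruences for Taylor expansions of quantum modular forms},
Res. Math. Sci. \textbf{1} (2014); arXiv:1411.1047.

\bibitem{Habiro04}
K.~Habiro,
\emph{Cyclotomic completions of polynomial rings},
Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1127--1146.

\bibitem{Habiro08}
K.~Habiro,
\emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres},
Invent. Math. \textbf{171} (2008), 1--81.

\bibitem{HikamiDiff}
K.~Hikami,
\emph{Difference equation of the colored Jones polynomial for torus knot},
Internat. J. Math. \textbf{15} (2004), 959--965.

\bibitem{HikamiBrieskorn}
K.~Hikami,
\emph{On the quantum invariant for the Brieskorn homology spheres},
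Internat. J. Math. \textbf{16} (2005), 661--685.

\bibitem{HikamiAG}
K.~Hikami,
\emph{$q$-series and $L$-functions related to half-derivatives of the
  Andrews--Gordon identity},
Ramanujan J. \textbf{11} (2006), 175--197.

\bibitem{HKminimal}
K.~Hikami and A.~N. Kirillov,
\emph{Torus knot and minimal model},
Phys. Lett. B \textbf{575} (2003), 343--348.

\bibitem{HK}
K.~Hikami and A.~N. Kirillov,
\emph{Hypergeometric generating function of $L$-function, Slater's identities,
  and quantum invariant},
St. Petersburg Math. J. \textbf{17} (2006), 143--156.

\bibitem{HuynhLe}
V.~Huynh and T.~T.~Q. Le,
\emph{On the colored Jones polynomial and the Kashaev invariant},
arXiv:math/0503296.

\bibitem{Kaplansky}
I.~Kaplansky,
\emph{The Weierstrass theorem in fields with valuations},
Proc. Amer. Math. Soc. \textbf{1} (1950), 356--357.

\bibitem{LZ}
R.~Lawrence and D.~Zagier,
\emph{Modular forms and quantum invariants of 3-manifolds},
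Asian J. Math. \textbf{3} (1999), 93--107.

\bibitem{Lovejoy}
J.~Lovejoy,
\emph{Bailey pairs and strange identities},
J. Korean Math. Soc. \textbf{59} (2022), 1015--1045.

\bibitem{LOS}
J.~Lovejoy, R.~Osburn, and M.~Storzer,
\emph{Bailey pairs, Eichler integrals and unified Witten--Reshetikhin--Turaev invariants},
arXiv:2605.15740.

\bibitem{SerreStark}
J.-P. Serre and H.~M. Stark,
\emph{Modular forms of weight $1/2$},
in: Modular Functions of One Variable VI, Lecture Notes in Math. \textbf{627},
Springer, 1977, pp.~27--67.

\bibitem{Zagier}
D.~Zagier,
\emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function},
Topology \textbf{40} (2001), 945--960.

\end{thebibliography}

\end{document}
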